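\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title[A short proof for smallest distances]{A short proof of the Poisson limit for smallest distances between zeros of Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Yao proved that the rescaled smallest distances between zeros of a Gaussian holomorphic section over a compact Riemann surface, together with their locations, have a universal Poisson limit. We give a short proof by compactness and dominated convergence. It uses only the Kac--Rice formula and the leading term of the Bergman kernel on the diagonal, and it gives convergence in total variation. The same proof covers the Gaussian Entire Function.
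\end{abstract}

\maketitle

\section{Introduction}

Let $(L,h)$ be a Hermitian holomorphic line bundle of degree one, with positive curvature form $\Theta_h$, over a compact connected Riemann surface $M$. The K\"ahler form $\omega=\pi\Theta_h$ is the area form of a conformal metric $g$, with distance $d_g$, and $\omega/\pi$ has total mass one.

Let $z_1,\dots,z_n$ be the zeros of the Gaussian random holomorphic section of $L^n$ defined in \S\ref{fields}. For each $i<j$, an independent fair coin decides whether the location $\hat z_{ij}$ of the pair is $z_i$ or $z_j$. Set
\begin{equation}\label{Sn}
\mathcal S_n=\sum_{1\le i<j\le n}\delta_{n^{3/4}d_g(z_i,z_j),\,\hat z_{ij}}.
\end{equation}
The purpose of this article is to give a short proof of the following theorem.

\begin{thm}\label{main}
Let $\mathcal S$ be the Poisson point process on $[0,\infty)\times M$ with intensity $\mu=\frac12t^3dt\otimes\frac{\omega}{\pi}$, so that
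\[
\E[\mathcal S([0,a]\times U)]=\frac{a^4}{8}\int_U\frac{\omega}{\pi}
\]
for $a>0$ and measurable $U\subseteq M$. For every $a>0$, the law of the restriction of $\mathcal S_n$ to $[0,a]\times M$ converges in total variation to that of the restriction of $\mathcal S$. In particular, $\mathcal S_n$ converges in distribution to $\mathcal S$.
\end{thm}

The convergence in distribution is the main theorem of Feng and Yao \cite[Theorem 1]{FY}. Their corollary on the individual distances also holds in total variation.

\begin{cor}\label{kth}
Fix $k\ge1$. Let $\sigma_k$ be the $k$-th smallest distance between zeros and $\pi_k$ the location of the corresponding pair. Then the law of $(8^{-1/4}n^{3/4}\sigma_k,\pi_k)$ converges in total variation to
\[
\frac{4x^{4k-1}}{(k-1)!}e^{-x^4}dx\otimes\frac{\omega}{\pi}.
\]
\end{cor}

The planar model is the Gaussian Entire Function (GEF)
\[
G(z)=\sum_{j\ge0}\frac{b_j}{\sqrt{j!}}z^j,\qquad \E\,G(z)\overline{G(w)}=e^{z\bar w},
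\]
where the $b_j$ are independent standard complex Gaussians. Let
\[
\mathcal S_R=\sum_{i<j}\delta_{R^{1/2}|z_i-z_j|,\,\hat z_{ij}/R},
\]
where the $z_i$ are now the zeros of $G$ in the disk $B_R(0)$. Convergence in distribution of $\mathcal S_R$ is stated in \cite[Theorem 2]{FY}.

\begin{thm}\label{gef}
As $R\to\infty$, the conclusions of Theorem \ref{main} hold for $\mathcal S_R$, with $M$ replaced by $B_1(0)$ and $\omega$ by the Lebesgue measure $d\ell$.
\end{thm}

The proof in \cite{FY} thins the close pairs, keeping those at distance at least of order $\log^2n/\sqrt n$ from all others, and bounds the correlation functions of the thinned process from above and below. This requires short-range and splitting estimates for the zeros, which are adapted from \cite{A,AL2,NS} and rest on the off-diagonal expansion and the exponential decay of the Bergman kernel. The thinning method goes back to Soshnikov \cite{So} and Ben Arous--Bourgade \cite{BB}, and is applied to real Gaussian processes in \cite{FGY}. For Kac polynomials, Michelen--Yakir \cite{MY} obtained a Poisson limit by a net argument.

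Our starting point is that no error estimate is needed. In the $k$-th factorial moment of $\mathcal S_n$ itself, the locations of the $k$ pairs are integration variables. They are almost everywhere distinct, and so infinitely far apart on the scale $n^{-1/2}$. It therefore suffices to find the pointwise limit of the integrand and a constant that dominates it. A single qualitative statement, Lemma \ref{limit}, gives the limit directly and the bound by compactness. This removes the thinning, the logarithmic scale, the splitting estimate and all quantitative information on the Bergman kernel. Like \cite{FY}, we obtain no rate of convergence.

The individual tools have precedents. Lemma \ref{kernel} is a weak form of known kernel asymptotics \cite{BSZ}, which we derive by a normal families argument in the spirit of Berman \cite{Be}. Interpolation as a way to remove the diagonal singularity of the Kac--Rice formula appears in \cite{NS,A,AL,GS}; our use of contour integrals and compactness follows Nazarov--Sodin \cite{NS}. Lemma \ref{limit} is a relative of \cite[Theorem 1.13]{AL}. The bound \eqref{bound} is \cite[Theorem 1.3]{NS} for the GEF, and its local form on surfaces is \cite[Theorem 3]{FY}. Tuples of disjoint close pairs are counted by Feng--Wei \cite{FW} for the circular $\beta$-ensemble. None of these results is assumed below. Apart from textbook facts, we quote only \eqref{tian} and \eqref{KR}.

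\bigskip

\emph{Notation.} Constants $C$ may change between occurrences and never depend on $n$. In Lemmas \ref{kernel} and \ref{limit}, $n$ may tend to infinity along any subsequence.

\section{Gaussian random holomorphic fields}

\subsection{K\"ahler geometry}
If $e$ is a local holomorphic frame of $L$ with $|e|_h^2=e^{-\phi}$, then $\omega=\frac{\sqrt{-1}}2\partial\bar\partial\phi$. Each $x\in M$ has a holomorphic chart $\kappa_x:\{|z|<r_0\}\to M$ with $\kappa_x(0)=x$, and a frame $e_x$ over its image, such that
\[
\kappa_x^*\omega=(1+O(|z|))\,d\ell,\qquad
\phi_x(z):=-\log|e_x(\kappa_x(z))|_h^2=|z|^2+O(|z|^3),
\]
with $r_0$ and the implied constants independent of $x$. To obtain them, start from a finite atlas, translate and dilate the coordinate, and multiply the frame by the exponential of a quadratic polynomial to remove the harmonic part of the second-order Taylor polynomial of $\phi$.

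Put $\psi_{n,x}(u)=\kappa_x(u/\sqrt n)$. The metrics $n\psi_{n,x}^*g$ tend to the Euclidean metric. Thus, uniformly for $x\in M$ and bounded $u,v$,
\begin{equation}\label{flat}
\begin{gathered}
n\phi_x(u/\sqrt n)=|u|^2+o(1),\qquad n\,\psi_{n,x}^*\omega=(1+o(1))\,d\ell,\\
\sqrt n\,d_g(\psi_{n,x}(u),\psi_{n,x}(v))=(1+o(1))|u-v|,
\end{gathered}
\end{equation}
and points within distance $O(n^{-1/2})$ of $x$ have bounded coordinate $u$.

\subsection{The Gaussian section and its local limits}\label{fields}
Let $(s_j)$ be an orthonormal basis of $H^0(M,L^n)$ for the norm $(\int_M|\cdot|_{h^n}^2\,\omega)^{1/2}$. The Gaussian section is $s=\sum_jb_js_j$, and its covariance is the Bergman kernel $\Pi_n(z,w)=\sum_js_j(z)\otimes s_j(w)^*$. Orthonormality gives
\begin{equation}\label{repro}
\int_M|\Pi_n(z,w)|_{h^n}^2\,\omega(w)=\Pi_n(z,z)=\sum_j|s_j(z)|_{h^n}^2.
\end{equation}
We use the leading term in Tian's theorem (\cite{T}, \cite[Theorem 1]{Ze}):
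\begin{equation}\label{tian}
\frac{\pi}{n}\,\Pi_n(z,z)\to1\quad\text{uniformly on }M.
\end{equation}

Define Gaussian analytic functions $f_{n,x}$ on $\{|u|<r_0\sqrt n\}$ by
\[
s(\psi_{n,x}(u))=\sqrt{n/\pi}\;f_{n,x}(u)\,e_x^{\otimes n}.
\]
Points $x_1,\dots,x_k\in M$, which may depend on $n$, are called \emph{separated} if $\sqrt n\,d_g(x_i,x_j)\to\infty$ for all $i\ne j$. Around separated points, the section looks like independent copies of the GEF.

\begin{lem}\label{kernel}
If $x_1,\dots,x_k$ are separated, then locally uniformly on $\C^2$,
\[
K_n^{ij}(u,v):=\E\,f_{n,x_i}(u)\overline{f_{n,x_j}(v)}\to\delta_{ij}\,e^{u\bar v}.
\]
\end{lem}

\begin{proof}
By \eqref{flat} and \eqref{tian}, $K_n^{ii}(u,u)\to e^{|u|^2}$ locally uniformly. So the $K_n^{ij}$, which are holomorphic in $(u,\bar v)$, are locally bounded by the Cauchy--Schwarz inequality. By Montel's theorem it suffices to identify their joint subsequential limits $K^{ij}$. A function holomorphic in $(u,\bar v)$ is determined by its values on $u=v$, so $K^{ii}(u,v)=e^{u\bar v}$.

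Take $z=\psi_{n,x_i}(u)$ in \eqref{repro}, and keep only the part of the integral over the $k$ disks $\psi_{n,x_j}(\{|v|<T\})$, which are disjoint for large $n$. Letting $n\to\infty$ and then $T\to\infty$ gives
\[
\sum_{j=1}^k\frac1\pi\int_\C|K^{ij}(u,v)|^2e^{-|v|^2}d\ell(v)\le e^{|u|^2}.
\]
The term $j=i$ is $\frac1\pi\int e^{|u|^2-|u-v|^2}d\ell(v)=e^{|u|^2}$. Hence the other terms vanish.
\end{proof}

\section{Random zeros}\label{zeros}

Fix $m\ge1$ and let $n$ be large. By the Riemann--Roch theorem, the values of $s$ at any $m$ distinct points form a nondegenerate Gaussian vector. The zeros of $s$ are almost surely simple \cite[Lemma 2.4.1]{HKPV}. Their correlation function $\rho_m$ is the density, with respect to $(\omega/\pi)^{\otimes m}$, of the expected counting measure of ordered $m$-tuples of distinct zeros.

For a centered complex Gaussian vector $(X,Y)\in\C^m\times\C^m$ with $\cov X$ invertible, put
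\[
\Phi(X,Y)=\frac{\E\big(|Y_1\cdots Y_m|^2\,\big|\,X=0\big)}{\det\cov X}.
\]
By Gaussian regression, $\Phi$ is a continuous function of the covariance matrix of $(X,Y)$ wherever $\cov X$ is invertible. It is multiplicative over independent blocks.

Given distinct $z_1,\dots,z_m\in M$, choose any holomorphic coordinate and frame near each $z_i$. Let $u_i$ be the coordinate of $z_i$, let $f_i$ represent $s$, and write $\omega=w_i\,d\ell$. The Kac--Rice formula (\cite[Corollary 3.4.2]{HKPV}, \cite[Section 2.2]{BSZ}) states that
\begin{equation}\label{KR}
\rho_m(z_1,\dots,z_m)\prod_{i=1}^m w_i(u_i)=\Phi\big((f_i(u_i))_{i\le m},\,(f_i'(u_i))_{i\le m}\big).
\end{equation}

To handle colliding points, we divide by the polynomial that vanishes at them. For $\uu=(u_1,\dots,u_p)\in\C^p$, let
\[
P(u)=\prod_i(u-u_i),\qquad\Delta(\uu)=\prod_{i<j}(u_j-u_i).
\]
Let $f$ be holomorphic near $\{|u|\le T\}$, where $T>\max|u_i|$. Then $f=r+Pq$ for a unique polynomial $r$ of degree less than $p$ and a unique holomorphic $q$. Indeed, by Cauchy's formula on $|\zeta|=T$, we may take
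\begin{equation}\label{cauchy}
\begin{aligned}
r(u)&=\frac1{2\pi\sqrt{-1}}\oint\frac{P(\zeta)-P(u)}{\zeta-u}\,\frac{f(\zeta)}{P(\zeta)}\,d\zeta,\\
q(u)&=\frac1{2\pi\sqrt{-1}}\oint\frac{f(\zeta)}{(\zeta-u)P(\zeta)}\,d\zeta.
\end{aligned}
\end{equation}
Let $X(f,\uu)\in\C^p$ be the coefficient vector of $r$, and let $Y(f,\uu)=(q(u_i))_{i\le p}$. By \eqref{cauchy}, each entry of $X$ and $Y$ is the integral of $f$ against a function continuous in $(\zeta,\uu)$, even where some of the $u_i$ coincide.

For the GEF, the remainder $r$ is $\sum_{j<p}b_ju^j/\sqrt{j!}$ plus a polynomial that depends only on $(b_j)_{j\ge p}$. So $\cov X(G,\uu)$ is invertible for every $\uu\in\C^p$, and
\[
Q(\uu):=\Phi\big(X(G,\uu),Y(G,\uu)\big)
\]
is finite. At $\uu=(0,0)$ we have $X=(b_0,b_1)$ and $Y=(b_2,b_2)/\sqrt2$, whence
\begin{equation}\label{half}
Q(0,0)=\tfrac14\,\E|b_2|^4=\tfrac12.
\end{equation}

\begin{lem}\label{limit}
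Let $x_1,\dots,x_k$ be separated. For each $j$, let $\uu_{n,j}\in\C^{p_j}$ have distinct entries and converge to some $\uu_j\in\C^{p_j}$. Let $\underline z_n$ consist of the $m=\sum_jp_j$ points $\psi_{n,x_j}(u)$, where $1\le j\le k$ and $u$ is an entry of $\uu_{n,j}$. Then
\[
\frac{\rho_m(\underline z_n)}{n^m\prod_j|\Delta(\uu_{n,j})|^2}\to\prod_{j=1}^kQ(\uu_j).
\]
\end{lem}

\begin{proof}
Consider first one function $f$ and one $\uu$ with distinct entries. The vector $(f(u_i))_i=(r(u_i))_i$ is the image of $X(f,\uu)$ under the Vandermonde matrix, whose determinant is $\Delta(\uu)$. If it vanishes, then $f=Pq$ and
\[
\prod_i|f'(u_i)|^2=\prod_i|P'(u_i)q(u_i)|^2=|\Delta(\uu)|^4\prod_i|Y_i(f,\uu)|^2.
\]

Now let $X_n,Y_n\in\C^m$ be obtained by concatenating the vectors $X(f_{n,x_j},\uu_{n,j})$ and $Y(f_{n,x_j},\uu_{n,j})$ over $j$. Apply \eqref{KR} in the charts $\psi_{n,x_j}$, where $w_i=(1+o(1))/n$. Each $j$ contributes the factor $|\Delta(\uu_{n,j})|^4$ to the numerator of $\Phi$ and $|\Delta(\uu_{n,j})|^2$ to its denominator. Therefore
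\[
n^{-m}\rho_m(\underline z_n)=(1+o(1))\,\Phi(X_n,Y_n)\prod_j|\Delta(\uu_{n,j})|^2.
\]
By \eqref{cauchy}, the covariances of $(X_n,Y_n)$ are integrals of the kernels $K_n^{ij}$ over a fixed product of two circles, against uniformly convergent functions. By Lemma \ref{kernel}, they tend to the covariances of $k$ independent blocks distributed as $(X(G,\uu_j),Y(G,\uu_j))$. The limit of $\cov X_n$ is invertible, so $\Phi(X_n,Y_n)\to\prod_jQ(\uu_j)$.
\end{proof}

The next theorem contains all that we need about the zeros.

\begin{thm}\label{corr}
\textup{(a)} For each $m$ there is $C$ such that, for all large $n$ and all distinct $z_1,\dots,z_m\in M$,
\begin{equation}\label{bound}
\rho_m(z_1,\dots,z_m)\le Cn^m\prod_{i<j}\min\{1,\,n\,d_g(z_i,z_j)^2\}.
\end{equation}
\textup{(b)} Fix distinct $x_1,\dots,x_k\in M$, and let $y_i\ne x_i$ depend on $n$, with $\sqrt n\,d_g(x_i,y_i)\to0$. Then
\begin{equation}\label{pairs}
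\rho_{2k}(x_1,y_1,\dots,x_k,y_k)=(1+o(1))\prod_{i=1}^k\tfrac12\,n^3d_g(x_i,y_i)^2.
\end{equation}
\end{thm}

\begin{proof}
(a) If the claim fails, there are configurations, along a sequence $n\to\infty$, for which the ratio of $\rho_m$ to $n^m\prod_{i<j}\min\{1,nd_g(z_i,z_j)^2\}$ tends to infinity. Pass to a subsequence along which every $\sqrt n\,d_g(z_i,z_j)$ has a limit in $[0,\infty]$. By the triangle inequality, finiteness of this limit is an equivalence relation on the indices. Choose one point from each class. The chosen points are separated.

In the rescaled chart centered at a chosen point, the members of its class have bounded coordinates, which converge along a further subsequence. By Lemma \ref{limit}, $\rho_m\le Cn^m\prod|u_i-u_j|^2$ along this subsequence, where the product is over equivalent indices $i<j$. For such indices, $|u_i-u_j|^2\le C\min\{1,nd_g(z_i,z_j)^2\}$ by \eqref{flat}. For inequivalent indices the minimum is eventually $1$. So the ratio stays bounded, a contradiction.

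(b) Write $y_i=\psi_{n,x_i}(v_i)$. By \eqref{flat}, $|v_i|^2=(1+o(1))\,nd_g(x_i,y_i)^2\to0$. Apply Lemma \ref{limit} with $\uu_{n,i}=(0,v_i)$, and use \eqref{half}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $a>0$, and put $a_n=an^{-3/4}$ and $W=[0,a]\times M$. Call a pair of zeros \emph{close} if their distance is at most $a_n$. Let $\alpha_{n,k}$ be the $k$-th factorial moment measure of $\mathcal S_n$ on $W^k$, that is, the expected counting measure of the atoms of ordered $k$-tuples of distinct close pairs. In the first two steps we show that, for every $k\ge1$,
\begin{equation}\label{moments}
\alpha_{n,k}\to\mu^{\otimes k}\quad\text{in total variation on }W^k.
\end{equation}

\emph{Step 1. Disjoint pairs.}
Consider the part of $\alpha_{n,k}$ that comes from $k$ disjoint pairs. Write $x_i$ for the location of the $i$-th pair and $y_i$ for its other zero. Each of the $2^k$ choices of locations has probability $2^{-k}$, so the tuples $(x_1,y_1,\dots,x_k,y_k)$ have intensity $2^{-k}\rho_{2k}$ on the set where all $d_g(x_i,y_i)\le a_n$.

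Let $(n^{-3/4}t_i,\theta_i)$ be the geodesic polar coordinates of $y_i$ around $x_i$. Then $\omega(y_i)=(1+o(1))n^{-3/2}t_i\,dt_i\,d\theta_i$ uniformly. So the part under consideration has density
\[
\frac{t_1\cdots t_k}{(2\pi)^k}\int_{[0,2\pi]^k}(1+o(1))\,n^{-3k/2}\rho_{2k}(x_1,y_1,\dots,x_k,y_k)\,d\theta_1\cdots d\theta_k
\]
with respect to $\prod_idt_i\,\omega(x_i)/\pi$. The integrand is at most $C\prod_it_i^2$ by \eqref{bound}. By \eqref{pairs}, it tends to $\prod_it_i^2/2$ whenever the $x_i$ are distinct and the $t_i$ are positive. By dominated convergence, the density tends in $L^1$ to $\prod_it_i^3/2$, which is the density of $\mu^{\otimes k}$.

\emph{Step 2. Overlapping pairs.}
Any other $k$-tuple of distinct close pairs is the edge set of a graph on some $m<2k$ zeros, with no isolated vertex. Only finitely many such graphs occur. Fix one, and let $c$ be its number of components. Each component has at least two vertices and one has at least three, so $m\ge2c+1$.

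Choose a spanning forest; it has $m-c$ edges. The configurations in $M^m$ for which these edges have length at most $a_n$ form a set of volume at most $Ca_n^{2(m-c)}$. On this set, $\rho_m\le Cn^m(na_n^2)^{m-c}$ by \eqref{bound}. Since $na_n^4=a^4n^{-2}$, the graph contributes to $\alpha_{n,k}$ a mass of at most
\[
Cn^m(na_n^4)^{m-c}\le Cn^{2c-m}\le C/n.
\]
This proves \eqref{moments}.

\emph{Step 3. Inclusion--exclusion.}
It remains to make the standard passage from \eqref{moments} to the Poisson law. Let $N=\mathcal S_n(W)$. For a measurable set $\mathcal A$ of finite point measures on $W$ and $j\ge0$, put $H(\xi_1,\dots,\xi_j)=\mathbf 1\{\sum_i\delta_{\xi_i}\in\mathcal A\}$. Summing over ordered $j$-tuples of distinct atoms of $\mathcal S_n$ in $W$, we have
\[
j!\,\mathbf 1\{N=j,\ \mathcal S_n|_W\in\mathcal A\}=\sum H(\xi_1,\dots,\xi_j)\,\mathbf 1\{N-j=0\}.
\]
For integers $\nu\ge0$ and $I\ge1$, Bonferroni's inequality reads
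\[
\Big|\mathbf 1\{\nu=0\}-\sum_{i<I}(-1)^i\binom\nu i\Big|\le\binom\nu I.
\]
Apply it with $\nu=N-j$ and take expectations. With $\alpha_{n,0}=1$, and with $H$ acting on the first $j$ variables, this gives
\[
\Big|\P(N=j,\ \mathcal S_n|_W\in\mathcal A)-\sum_{i<I}\frac{(-1)^i}{j!\,i!}\int_{W^{j+i}}H\,d\alpha_{n,j+i}\Big|\le\frac{\alpha_{n,j+I}(W^{j+I})}{j!\,I!}.
\]
The same inequality holds for $\mathcal S$, whose factorial moment measures are $\mu^{\otimes k}$. Hence, by \eqref{moments},
\[
\limsup_{n\to\infty}\,\sup_{\mathcal A}\big|\P(N=j,\ \mathcal S_n|_W\in\mathcal A)-\P(\mathcal S(W)=j,\ \mathcal S|_W\in\mathcal A)\big|\le\frac{2\mu(W)^{j+I}}{j!\,I!}.
\]
Letting $I\to\infty$ shows that the left side is zero. Now sum over $j\le J$. By Markov's inequality, $\P(N>J)\le\alpha_{n,1}(W)/J\le C/J$, and likewise for $\mathcal S(W)$. Letting $J\to\infty$ proves Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{kth}]
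Order the atoms of $\mathcal S$ by their first coordinates $\tau_1<\tau_2<\cdots$. The numbers $\tau_k^4/8$ form a Poisson process of unit rate, so $8^{-1/4}\tau_k$ has the stated density. The locations are independent of the $\tau_k$ and have law $\omega/\pi$. On the event $\{\mathcal S(W)\ge k\}$, whose probability tends to $1$ as $a\to\infty$, the $k$-th atom is determined by $\mathcal S|_W$. The claim now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gef}]
Put $n=R^2$, which need not be an integer, and $s(z)=G(Rz)$. Then $\mathcal S_R$ is the process \eqref{Sn} formed from the zeros of $s$ in $B_1(0)$, with the Euclidean distance. Take $\psi_{n,x}(u)=x+u/R$ and
\[
f_{n,x}(u)=G(Rx+u)\,e^{-R\bar xu-R^2|x|^2/2}.
\]
A direct computation gives $\E f_{n,x}(u)\overline{f_{n,x}(v)}=e^{u\bar v}$ and
\[
\big|\E f_{n,x}(u)\overline{f_{n,y}(v)}\big|=e^{(|u|^2+|v|^2-|R(x-y)+u-v|^2)/2},
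\]
so the conclusion of Lemma \ref{kernel} holds. The values of $G$ at distinct points are nondegenerate because $\cov X(G,\uu)$ is invertible. Thus \S\ref{zeros} applies unchanged. In the three steps above, with $M$ replaced by $B_1(0)$, the only difference is a factor $\prod_i\mathbf 1\{y_i\in B_1(0)\}$ in the integrand of Step 1. It tends to $1$ for all $x_1,\dots,x_k$ in the open disk.
\end{proof}

\end{document}
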